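# Optimal time scaling of an atom number filter in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a uniform driving field can change the internal state of the bosons on those lattice sites that hold exactly $N$ atoms, leaving all other sites as they were. In the single-band model with unrestricted field strength, the shortest time at any fixed error is of order $\ln N/N$. We construct a pulse sequence with this scaling and prove that no field does better.

Interactions between atoms in a deep optical lattice [1] make the internal transition frequencies on a site depend on its occupation. A field that illuminates the whole lattice can therefore single out the sites with a given number of atoms. Nikolopoulos and Petrosyan [2] used this to design an atom number filter: a weak field on an $N$-photon resonance moves the atoms of the $N$-fold occupied sites from a state $|a\rangle$ to a state $|b\rangle$. The process is of $N$th order in the field and its duration grows factorially, which restricts it in practice to $N\le3$.

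Here we show that the shortest filtering time in the same model *decreases* with $N$. Strong pulses let the on-site interaction squeeze the collective spin of a site and amplify the frequency shift due to one extra atom. This gives a filter of duration $O(\ln N/N)$, however many occupation numbers have to be rejected, and we prove a matching lower bound. The main difficulty is that the same pulses must restore every other occupation, including those for which the squeezing is badly mistimed. We overcome it with an averaging argument that does not require solving for the motion at those occupations.

We first describe the closest earlier work. Rabl *et al.* [3] removed occupation defects by adiabatic passage, and Tichy *et al.* [4] by vibrational excitation. Popp *et al.* [5] optimized fast pulses numerically for a related task, leaving one atom per site. Majumdar *et al.* [6] addressed selected Fock states of an oscillator by quantum signal processing. We know of no previous filter that becomes faster with $N$.

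Amplification by spin squeezing was developed in Refs. [7,8]. Yin [9] used it for fast GHZ encoding and fast gates, and Shou *et al.* [10] recently proved that GHZ encoding is possible in time $O(\ln N/N)$. Those protocols act on a known number of qubits and need a separately addressed control qubit or register, neither of which is available here. We borrow several of their ideas, as indicated below.

We use the model of Ref. [2], with tunneling switched off and on-site interaction energies $U_{aa},U_{bb},U_{ab}$, and let the complex coupling $\Omega(t)$ depend on time. A site with $n$ atoms ("sector $n$") carries a spin $j=n/2$, with $J_+=b^\dagger a$ and $J_z=(b^\dagger b-a^\dagger a)/2$. In the frame rotating at the $N$-photon resonance, and up to a function of $n$,

$$H/\hbar=\chi J_z^2+\kappa kJ_z+\Omega(t)J_++\Omega^*(t)J_-,\qquad k=n-N, \tag{1}$$

where $\hbar\chi=\frac12(U_{aa}+U_{bb})-U_{ab}$ and $\hbar\kappa=\frac12(U_{bb}-U_{aa})$. As in Ref. [2], we assume $\chi\kappa\ne0$. The transfer time found there, for $\Omega\ll|\chi|$, is

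$$\tau^{(N)}=\frac{\pi (N-1)!}{2N\Omega}\left(\frac{|\chi|}{\Omega}\right)^{N-1}. \tag{2}$$

Let $M>N$ bound the occupations in the lattice. A *filter with error $\epsilon$* is a piecewise constant $\Omega(t)$ under which each of the transitions

$$|N_a,0_b\rangle\to|0_a,N_b\rangle,\qquad |n_a,0_b\rangle\to|n_a,0_b\rangle\quad(n\le M,\ n\neq N)$$

has probability at least $1-\epsilon$. No upper limit is placed on $|\Omega|$. Let $T_{\min}$ be the infimum of the durations of such filters.

**Theorem.** *For $0<\epsilon<1/2$ there is a constant $C_\epsilon$, depending only on $\epsilon$, such that for all $M>N\ge2$*

$$\frac{1}{2|\chi|N}\ln\!\left[1+\frac{4(1-2\epsilon)|\chi|N}{|\chi|+|\kappa|}\right]\le T_{\min}\le C_\epsilon\left(\frac1{|\chi|}+\frac1{|\kappa|}\right)\frac{\ln N}{N}. \tag{3}$$

We begin with a simpler filter, which introduces the available operations. Short strong pulses produce any rotation in negligible time. They turn the free Hamiltonian into $\chi(\mathbf e\cdot\mathbf J)^2+\kappa k\,\mathbf e\cdot\mathbf J$ for any unit vector $\mathbf e$, and rapid switching averages such Hamiltonians [11,12].

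Averaging over $\pm\mathbf e$ leaves $\chi(\mathbf e\cdot\mathbf J)^2$. Averaging over an orthonormal triad leaves $\kappa k\,\mathbf e'\cdot\mathbf J/\sqrt3$, with any desired unit vector $\mathbf e'$, plus a multiple of $\mathbf J^2$. Since $\mathbf J^2$ only gives each sector a phase, twisting of either sign is available as well. We can thus apply

$$\exp\{-is\,[\mathcal Q(\mathbf J)+k\,\mathbf e\cdot\mathbf J]/N-i\,\mathbf h\cdot\mathbf J\} \tag{4}$$

for any $\mathbf h$ and any real symmetric quadratic form $\mathcal Q$ with bounded coefficients, with or without the term in $k$. This takes a time $O(|s|)$ in units of $(|\chi|^{-1}+|\kappa|^{-1})/N$, which we call the *cost*. The space $n\le M$ is finite dimensional. By the Lie–Trotter formula, finite fields therefore realize any finite product of the operations (4) with arbitrarily small error and excess time. We treat these operations and their inverses as exact.

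We also use the following result [13, Corollary 5], familiar in NMR pulse design [14]. If a polynomial $P$ of degree $d$ obeys $|P(w)|\le1$ on $|w|=1$, there are $2\times2$ unitaries $R_0,\dots,R_d$ such that $P(w)$ is the upper left entry of $R_d\,\mathrm{diag}(w,1)R_{d-1}\cdots\mathrm{diag}(w,1)R_0$. Changing $R_0$ and $R_d$ makes $P(w)$ the single-atom flip amplitude along any chosen axis.

Take $w=e^{i\pi k/M}$, so that each diagonal factor lasts $\sqrt3\pi/(M|\kappa|)$, and define

$$P_d(w)=\frac1d\sum_{l=0}^{d-1}w^l,\qquad P_d(1)=1,\qquad |P_d(w)|\le\frac{M}{d|k|}\quad(0<|k|\le M). \tag{5}$$

The polynomial $P_{2M}$ vanishes at every allowed $k\ne0$. Its pulse sequence flips all the atoms if $n=N$ and none otherwise. Hence, for every $N$, $M$ and $\epsilon>0$,

$$T_{\min}\le 2\sqrt3\,\pi/|\kappa|. \tag{6}$$

This filter discards the twisting term. We now prove the lower bound in (3), and then use that term to attain its scaling. The fast filter has three stages. The first displaces the spin by a fixed multiple of the projection noise, in sector $N$ only. The second enlarges the displacement, and the third converts it into a complete flip.

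***(i) The speed limit.*** Regard the atoms as spins $1/2$, with $J_z=\frac12\sum_i\sigma_i$. Apart from one-body terms, Eq. (1) reads $\frac\chi2\sum_{i<l}\sigma_i\sigma_l$. Let $\mathcal U(T,t)$ be the propagator for $N$ atoms and put $O(t)=\mathcal U(T,t)^\dagger\sigma_1\mathcal U(T,t)$. Following the Lieb–Robinson method [15], let $c_i(t)$ be the maximum of $\|[Q,O(t)]\|$ over operators $Q$ of unit norm acting on atom $i$.

Split $H/\hbar=H'+H_i$ with $H_i=\frac\chi2\sum_{l\ne i}\sigma_i\sigma_l$. Let $Q$ evolve by $\dot Q=-i[H',Q]$, which keeps it on atom $i$. Then

$$\partial_t[Q,O]=-i[H',[Q,O]]-i[Q,[H_i,O]].$$

The first term preserves the norm, so $c_i(t)\le2\delta_{i1}+|\chi|\int_t^T\sum_{l\ne i}(c_i+c_l)\,dt'$. Summing over $i$ and using Grönwall's inequality gives $\sum_ic_i(t)\le2e^{2|\chi|N(T-t)}$.

One more atom adds a term acting on that atom alone, and the coupling $\frac12(\kappa+\chi\sigma_{N+1})\sum_{i\le N}\sigma_i$. By Duhamel's formula, the final value of $\langle\sigma_1\rangle$ changes by at most

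$$\frac{|\kappa|+|\chi|}{2}\int_0^T\sum_ic_i\,dt\le\frac{|\kappa|+|\chi|}{2|\chi|N}\left(e^{2|\chi|NT}-1\right).$$

A filter must change it by at least $2-4\epsilon$. This proves the lower bound in (3). For $\chi=0$ the same argument gives $T\ge2(1-2\epsilon)/|\kappa|$, so the twisting is necessary for a speedup.

***(ii) Wave packets on the equator.*** With initial and final rotations, we take the input to be the coherent state $|+\rangle$ along $+x$, and the target in sector $N$ to be the state $|-\rangle$ along $-x$. Unless stated otherwise, $|k|\le N/100$.

Below, $o(1)$ refers to $N\to\infty$ with the design constants fixed, uniformly in $M$ and in the sectors considered. Distances between states are taken up to a phase, and $\simeq$ means a distance $o(1)$. For Hermitian $G,G'$ and a unit vector $f$ we repeatedly use

$$\|(e^{iG}-e^{iG'})f\|\le\max_{0\le t\le1}\|(G-G')e^{itG'}f\|,\qquad \|Qe^{iG}f\|\le\|Qf\|+\|[Q,G]\|. \tag{7}$$

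Put $\nu=(N+1)/2$, $r=(n+1)/(N+1)$, $X=J_x/\nu$, $Y=J_y/\nu$, and

$$A=\frac{\{J_y,J_z\}}{2\nu},\qquad B=\frac{\{J_x,J_z\}}{2\nu},\qquad S_\ell=e^{-iA\ln(\ell\sqrt\nu)},\qquad R=e^{-i\pi J_x/2}.$$

Here $A$ generates two-axis twisting [16]. It obeys $RAR^{-1}=-A$ and $\|A|+\rangle\|\le1$. Every $S_\ell$ used below costs $O(\ln N)$.

As in Ref. [10], we compare the twisting with a continuum flow. Represent the $J_z$ eigenstate $|m\rangle$ by $e^{im\phi}/\sqrt{2\pi}$, and allow all $m\in\mathbb Z+j$. Then $J_z=-i\partial_\phi$ and

$$J_+|m\rangle=r\nu\,\lambda(m+\tfrac12)\,|m+1\rangle,\qquad \lambda(\mu)=\sqrt{\max\{0,\,1-\mu^2/(r\nu)^2\}}.$$

The physical subspace $|m|\le j$ remains invariant. Write $\|f\|_d=\|(1+|J_z|)^df\|$, $A_0=\frac12\{\sin\phi,J_z\}$ and $B_0=\frac12\{\cos\phi,J_z\}$. Since $0\le1-\lambda\le\min\{1,\mu^2/(r\nu)^2\}$,

$$\begin{aligned}\|(X-r\cos\phi)f\|+\|(Y-r\sin\phi)f\|&\le C\|f\|_d/N^d\quad(d=1,2),\\ \|(A-rA_0)f\|+\|(B-rB_0)f\|&\le C\|f\|_3/N^2.\end{aligned} \tag{8}$$

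The operator $A_0$ transports wave functions along $\dot\phi=\sin\phi$, which is a dilation of $\xi=2\tan(\phi/2)$. Define the normalized packets

$$[u,p]_\ell=\Big(\frac1\ell\frac{d\xi}{d\phi}\Big)^{1/2}\varphi_{u,p}(\xi/\ell),\qquad \varphi_{u,p}(v)=\pi^{-1/4}e^{ipv-(v-u)^2/2}.$$

They satisfy $e^{-isA_0}[u,p]_\ell=[u,p]_{\ell e^s}$ exactly. We claim that

$$e^{-isA}[u,p]_\ell\simeq[u,p]_{\ell e^{rs}} \tag{9}$$

if both widths lie between $N^{-1/2}$ and a constant, in either of two cases:

- (a) $p=0$, and the center in $\xi$ stays bounded;
- (b) $u$ is fixed and $|p|\le N^{0.3}$.

It suffices to treat smooth envelopes of compact support, since these approximate the Gaussian in norm. The packet $f$ then obeys $\|f\|_d=O(K^d)$ throughout the flow, where $K=(1+|p|)/\ell$ at the current width $\ell$. In case (a), Eq. (8) bounds $\|(A-rA_0)f\|$ by $O(N^{-1/2})$.

In case (b), put $F(\mu)=\mu[1-\lambda(\mu)]$ and $F_\pm=F(m\pm\frac12)$. The $m$th component of $(A_0-A/r)f$ is

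$$F_-\,(f\sin\phi)_m+(F_--F_+)f_{m+1}/2i .$$

We have $|F|\le C|\mu|^3/N^2$ and $\|f\sin\phi\|_3=O(\ell K^3)$. Also $|F_+-F_-|\le C[(1+m^2)/N^2+m^6/N^5]$. This follows from the mean value theorem for $|m|\le r\nu/2$, and from $|F|\le|\mu|$ otherwise. Since $K=O(N^{0.8})$ and $\ell K=O(N^{0.3})$,

$$\|(A-rA_0)f\|=O(\ell K^3/N^2+K^6/N^5)=O(N^{-0.1}).$$

In both cases Eq. (7), with $|s|=O(\ln N)$, proves (9).

Let $|u,p\rangle$ be the coherent state in sector $N$ whose direction has $y$ and $z$ components $u/\sqrt\nu$ and $p/\sqrt\nu$, and positive $x$ component. Then $R|u,p\rangle=|-p,u\rangle$. For fixed $u$ and $|p|\le N^{0.3}$, its $J_z$ distribution is binomial with mean $p\sqrt\nu+o(1)$ and variance $[1+o(1)]\nu/2$. Its amplitudes have phases $e^{-im\phi_0}$ with $\phi_0=[u+o(1)]/\sqrt\nu$. The local de Moivre–Laplace theorem and Scheffé's lemma therefore give

$$|u,p\rangle\simeq[u,p]_{1/\sqrt\nu},\qquad\text{and hence}\qquad S_\ell|u,p\rangle\simeq[u,p]_\ell . \tag{10}$$

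In the same way, $|+\rangle\simeq[0,0]_{1/\sqrt{r\nu}}$ in the other sectors.

***(iii) Position-dependent kicks.*** For a real function $q(y)=\sum_l \hat q_le^{ily}$, put $|q|_*=\sum_l(1+|l|)^2|\hat q_l|$. Let $X_+$ be the part of $X$ that raises $J_y$ by one, and define

$$G_q=q\big(Y-\tfrac1{2\nu}\big)X_++\text{H.c.}=Xq(Y)+O(|q|_*/N). \tag{11}$$

The components of $\mathbf J/\nu$ commute with each other up to $O(1/N)$, and with $e^{ilY}$ up to $O(|l|/N)$. Hence, for any rotation $W$,

$$\|[A,W^{-1}G_qW]\|\le C|q|_* . \tag{12}$$

To realize $e^{iG_q}$, let $Z=e^{iJ_y^2/2\nu}$. Then $Z^lX_+Z^{-l}=e^{il(Y-1/2\nu)}X_+$, and so

$$G_q=\sum_lZ^l\,(\hat q_lX_++\text{H.c.})\,Z^{-l}.$$

Each bracket generates a rotation. Apply the exponentials of the terms in order of increasing $l$. Consecutive twists combine into a single factor $Z^{-1}$, so a trigonometric polynomial of degree $d$ costs $O(d)$. The error of this product is at most the sum of the norms of the pairwise commutators, which is $O(|q|_*^2/N)$.

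Thus $e^{iG_q}$ is available at cost $O(\ln N)$, with error $o(1)$ in operator norm, if $q$ has degree $O(\ln N)$ and $|q|_*\le N^{1/3}$. By truncation, the same holds for any fixed smooth $q$.

In sector $N$ this gate imprints the phase $g(\xi)=q(\sin\phi)\cos\phi$. Indeed, Eqs. (7) and (8) give $\|(e^{ilY}-e^{il\sin\phi})f\|\le C(1+|l|)^2\|f\|_1/N$, and hence $\|(G_q-g)f\|\le C|q|_*\|f\|_1/N$. A second use of (7) gives

$$\|(e^{iG_q}-e^{ig})f\|\le C(1+|q|_*)^2\|f\|_1/N .$$

Now fix $\ell,u,p$, and let $|p+\beta|\le N^{0.3}$ and $|q|_*\le N^{1/3}$. By Eq. (10), for any real $c$,

$$\mathrm{dist}\big(S_\ell^{-1}e^{iG_q}S_\ell|u,p\rangle,\ |u,p+\beta\rangle\big)\le\big\|(e^{ig(\ell v)}-e^{i\beta v+ic})\,\varphi_{u,0}(v)\big\|+o(1). \tag{13}$$

***(iv) Number-selective displacement.*** We now construct an operation $\mathcal U_1$ that takes $|+\rangle$ to $|0,\alpha\rangle$ in sector $N$ only. Here $\alpha$ is a large fixed integer, and $C$ will denote constants independent of $\alpha$. Two further constants, a small $\ell_1$ and a large $\theta\ge100$, are chosen below, in that order.

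We first need a coarse window in $k$. Use the polynomial $P_d^{\,h}$ from (5), with $d=\lceil2\theta M/N\rceil$ and $h=\lceil2\log_2N\rceil$, as the flip amplitude along $y$. (Sequences of logarithmic cost serve a similar purpose in Ref. [10].) This defines a $k$-dependent rotation $\Lambda$ of cost $O(\theta\ln N)$. Put

$$W=\Lambda^{-1}e^{i\pi J_y/2}\,\Lambda\, e^{-i\pi J_y/2}.$$

For $k=0$, $\Lambda$ reverses $J_y$, so $W=e^{-i\pi J_y}$ and $W^{-1}G_qW=-G_q$. For $|k|>N/\theta$, the single-atom matrix of $\Lambda$ is within $O(|P_d|^h)$ of a unitary commuting with $J_y$. Since $n\le2\theta|k|$ in these sectors,

$$\|W-1\|\le Cn\left(\frac{N}{2\theta|k|}\right)^{h}\le CN2^{1-h}=O(1/N). \tag{14}$$

Next set $L=\alpha^6$ and $\ell_2=1/(4\alpha L)$. For $i=1,\dots,L$, set $u_i=3\alpha i$ and $\eta_i=u_i/(\ell_1\nu)$. The intervals $|\xi/\ell_2-u_i|\le\alpha$ are disjoint and lie in $0<\xi\le1$, where $\cos\phi\ge0.6$. We can therefore choose smooth functions $q_i$, independent of $N$, with disjoint supports and $|q_i|\le2\alpha^2$, whose phases satisfy

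$$g_i(\ell_2v)=\alpha(v-u_i)\qquad\text{for }|v-u_i|\le\alpha .$$

Write $G_i=G_{q_i}$, and let $E_i$ be the pulse sequence of (iii) for $e^{iG_i/2L}$. With $\vartheta=\theta k/N$, define

$$\mathcal U_1=\prod_{i=1}^LV_i^{-1}\Gamma_iV_i,\qquad \Gamma_i=E_iW^{-1}E_i^{-1}W,\qquad V_i=S_{\ell_2}S_{\ell_1}e^{-i\vartheta J_z}e^{-i\eta_iB}S_{\ell_1}^{-1}. \tag{15}$$

The cost is $O(\ln N)$. For $|k|>N/\theta$, Eq. (14) gives $\|\mathcal U_1-1\|=o(1)$, whatever $E_i$ and $V_i$ do in these sectors.

For $k=0$ we have $\Gamma_i=e^{iG_i/L}+o(1)$ and $V_i=S_{\ell_2}D_i$, with $D_i=S_{\ell_1}e^{-i\eta_iB}S_{\ell_1}^{-1}$. Conjugation gives

$$RD_iR^{-1}=S_{\ell_1}^{-1}\exp\!\big[iu_i\{X,Y\}/2\ell_1\big]S_{\ell_1}.$$

This has the form (13), with $q(y)=u_iy/\ell_1$ for $|y|\le2$. Its phase $(u_i/\ell_1)\sin\phi\cos\phi$ at $\xi=\ell_1v$ tends to $u_iv$ as $\ell_1\to0$. By dominated convergence, we may fix $\ell_1$ so that $D_i|0,p\rangle$ is within $1/(\alpha L)+o(1)$ of $|u_i,p\rangle$ for every $i$ and every $p=0,\alpha/L,\dots,\alpha$.

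By (13) again, $S_{\ell_2}^{-1}\Gamma_iS_{\ell_2}$ takes $|u_i,p\rangle$ to $|u_i,p+\alpha/L\rangle$. The error comes only from the Gaussian tail $|v-u_i|>\alpha$, where the two phases differ by at most $(2\alpha^2+\alpha|v-u_i|)/L$. It is therefore at most $C/(\alpha L)+o(1)$. Each factor in (15) thus raises $p$ by $\alpha/L$, and

$$\mathrm{dist}(\mathcal U_1|+\rangle,\,|0,\alpha\rangle)\le C/\alpha+o(1)\qquad(k=0). \tag{16}$$

It remains to treat $0<|k|\le N/\theta$. Here the state may travel around the sphere and return to the support of some $q_i$, so we do not try to follow it. We show instead that all the $V_i$ produce nearly the *same* state, which cannot have much weight on many of the disjoint supports.

Let $\psi$ be any unit vector and $\psi'=S_{\ell_1}^{-1}\psi$, so that $\|A\psi'\|=\|A\psi\|$. Put $t_i=\eta_i/\sin\vartheta$. Since $|\vartheta|\le1$, we have $|t_i|\le C'/(\theta|k|)$. Here and below $C'$ may depend on $\alpha$ and $\ell_1$, but not on $\theta$. The identity $e^{i\vartheta J_z}Ae^{-i\vartheta J_z}=A\cos\vartheta+B\sin\vartheta$ gives

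$$e^{-it_iA}e^{-i\vartheta J_z}=e^{-i\vartheta J_z}\,e^{-it_iA\cos\vartheta-i\eta_iB}.$$

The two inequalities (7), with $\|[A,B]\|\le CN$, give

$$\|(e^{-it_iA\cos\vartheta-i\eta_iB}-e^{-i\eta_iB})\psi'\|\le|t_i|\,(\|A\psi\|+CN\eta_i).$$

The product $N\eta_i$ is bounded, and $S_\ell$ commutes with $A$. Consequently

$$\|V_i\psi-e^{-it_iA}\Psi\|\le\frac{C'(1+\|A\psi\|)}{\theta|k|},\qquad \Psi=S_{\ell_2}S_{\ell_1}e^{-i\vartheta J_z}\psi',$$

where $\Psi$ does not depend on $i$.

For any unit vector $f$, we have $\|(\Gamma_i-1)f\|\le(\|G_if\|+\|G_iWf\|)/2L+o(1)$. By (7) and (12), the factor $e^{-it_iA}$ increases each of these two norms by at most $C'|t_i|$. Therefore

$$\|(\mathcal U_1-1)\psi\|\le\sum_i\|(\Gamma_i-1)V_i\psi\|\le\frac1{2L}\sum_i\big(\|G_i\Psi\|+\|G_iW\Psi\|\big)+\frac{C'(1+\|A\psi\|)}{\theta|k|}+o(1).$$

Because the supports are disjoint, $\sum_i\|q_i(Y)f\|^2\le4\alpha^4$ for every unit vector $f$. By (11) and the Cauchy–Schwarz inequality, the first term on the right is at most $2r\alpha^2/\sqrt L+o(1)\le3/\alpha+o(1)$. Fixing $\theta\ge\max(100,\alpha C')$, we obtain

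$$\|(\mathcal U_1-1)\psi\|\le\frac1\alpha\left[3+\frac{1+\|A\psi\|}{|k|}\right]+o(1)\qquad(0<|k|\le N/\theta). \tag{17}$$

***(v) Amplification.*** The second stage gives the displaced state a kick $\beta=N^{0.3}$ and leaves $|+\rangle$ alone. For $|\phi|<\pi/2$, the function $\gamma=(\xi-1)/\cos\phi$ is analytic in $y=\sin\phi$. The range $|\xi-1|\le1/4$ lies within $0.65\le y\le0.9$. We need a trigonometric polynomial of low degree that is close to $\gamma$ there and close to zero near $y=0$.

We use a standard cutoff construction [17]. Let $d=\lceil\ln N\rceil$, and convolve the indicator of $[0.625,0.925]$ with $d$ normalized boxes of width $0.05/d$. The resulting function $\zeta$ equals one on $[0.65,0.9]$, vanishes outside $[0.6,0.95]$, and obeys $|\zeta^{(l)}|\le(40d)^l$ for $l\le d$.

Cauchy's estimates and the Leibniz rule give $|(\zeta\gamma)^{(d)}|\le(C_1d)^d$, so the $l$th Fourier coefficient of $\zeta\gamma$ is at most $(C_1d/|l|)^d$. Truncation at degree $\lceil eC_1d\rceil$ then causes a uniform error $O(e^{-d})=O(1/N)$. Let $q$ be $\alpha\beta$ times the truncated series. Then $q=\alpha\beta\zeta\gamma+o(1)$ uniformly, and $|q|_*=O(\beta\ln^3N)\le N^{1/3}$ for large $N$. By (iii), we can realize

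$$\mathcal U_2=S_{1/\alpha}^{-1}\,e^{iG_q}\,S_{1/\alpha}R^{-1}+o(1)$$

at cost $O(\ln N)$. This operation has three properties.

First, $R^{-1}|0,\alpha\rangle=|\alpha,0\rangle$, and $g(v/\alpha)=\beta(v-\alpha)+o(1)$ for $|v-\alpha|\le\alpha/4$. Equation (13) gives

$$\mathrm{dist}(\mathcal U_2|0,\alpha\rangle,\,|\alpha,\beta\rangle)\le C/\alpha+o(1)\qquad(k=0). \tag{18}$$

Second, for $|k|\le\sqrt N$, Eq. (9) gives $S_{1/\alpha}|+\rangle\simeq f=[0,0]_{1/\alpha}$, because $(r-1)\ln N\to0$. By (8), $\|Yf\|\le C/\alpha+o(1)$. Let $\Pi$ project onto $|Y|\le1/2$. Then $\|G_q\Pi\|=o(1)$ and $\|(1-\Pi)f\|\le2\|Yf\|$, so $\|(e^{\pm iG_q}-1)f\|\le4\|Yf\|+o(1)$. Hence

$$\mathrm{dist}(\mathcal U_2^{-1}|+\rangle,\,|+\rangle)\le C/\alpha+o(1)\qquad(|k|\le\sqrt N). \tag{19}$$

Third, $S_{1/\alpha}$ and $R$ preserve $\|A\psi\|$. By (7) and (12),

$$\mathcal U_2^{-1}|+\rangle\simeq\psi\quad\text{with}\quad\|A\psi\|\le1+CN^{1/3}\qquad(|k|\le N/100). \tag{20}$$

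***(vi) Completing the flip.*** The last stage adapts the refocusing by rotations and twisting used in Ref. [9]. Let $R_0$ be the rotation about $x$ that brings $|\alpha,\beta\rangle$ to the equator, at a positive azimuth $\phi_0$ of order $N^{-0.2}$. The argument for (10) gives $R_0|\alpha,\beta\rangle\simeq[u,0]_{1/\sqrt\nu}$, with $u=2\sqrt\nu\tan(\phi_0/2)$. Put $\ell=2/u$, which is of order $N^{-0.3}$, and define

$$\mathcal U_3=S_\ell^{-1}\,\mathcal T\,\mathcal P\,S_\ell R_0,\qquad \mathcal P=e^{-i(rJ_z-B)},\qquad \mathcal T=e^{i\pi(j-J_x)^2/4N}.$$

Since $r$ and $j$ are linear in $k$, both $\mathcal P$ and $\mathcal T$ have the form (4), up to sector phases, and cost $O(1)$.

On packets of width at least $N^{-1/2}$, Eqs. (7) and (8) allow us to replace $\mathcal P$ by transport along $\dot\phi=r(1-\cos\phi)$ for unit time. A packet whose width tends to zero then stays Gaussian up to $o(1)$. Its center follows the flow, and its width is multiplied by the derivative of the flow.

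Consider first the input $|+\rangle$. By (9), $S_\ell|+\rangle\simeq[0,0]_{\ell'}$ with $N^{-0.31}\le\ell'\le N^{-0.29}$. The flow fixes $\phi=0$ with unit derivative, so $\mathcal P$ preserves this packet. For such a packet $f$, Eq. (8) gives

$$\|(j-J_x)f\|=O\big(1+N\ell'^2+1/(N\ell'^2)\big)=o(\sqrt N).$$

Since $|e^{it^2}-1|\le\sqrt2|t|$, the twist $\mathcal T$ preserves it too. Thus

$$\mathcal U_3|+\rangle\simeq|+\rangle\qquad(|k|\le N/100). \tag{21}$$

Now consider the input $|\alpha,\beta\rangle$ in sector $N$. After $S_\ell R_0$ it is a packet of width $\ell$ at $\xi=2$. In the coordinate $\xi'=-4/\xi=2\tan[(\phi-\pi)/2]$, it has center $-2$ and the same width. The flow of $\mathcal P$ is $\dot\xi'=2$, so it delivers a packet of width $\ell$ at $\phi=\pi$. Up to $o(1)$, this is $e^{-i\pi J_z}S_\ell|+\rangle$.

For $j=N/2$, the identity $(j-J_x)^2=(j+J_x)^2-2NJ_x$ gives $\mathcal Te^{-i\pi J_z}=Re^{-i\pi J_z}\mathcal T$. Moreover, $Re^{-i\pi J_z}$ commutes with $S_\ell$, because each of its two factors reverses $A$. Using $\mathcal TS_\ell|+\rangle\simeq S_\ell|+\rangle$, we find

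$$\mathcal U_3|\alpha,\beta\rangle\simeq Re^{-i\pi J_z}|+\rangle=|-\rangle\qquad(k=0). \tag{22}$$

***(vii) The complete filter.*** Apply

$$\mathcal U=\mathcal U_3\,\mathcal U_2\;\mathcal U_1\;\mathcal U_2^{-1}\,\mathcal U_3^{-1}, \tag{23}$$

where the inverses are those of the actual pulse sequences. Put $\psi=\mathcal U_2^{-1}\mathcal U_3^{-1}|+\rangle$, so that $\|(\mathcal U-1)|+\rangle\|=\|(\mathcal U_1-1)\psi\|$. There are four cases.

1. For $|k|>N/\theta$, $\mathcal U_1=1+o(1)$ in operator norm.
2. For $\sqrt N<|k|\le N/\theta$, Eqs. (20) and (21) place $\psi$ within $o(1)$ of a vector for which the fraction in (17) is $O(N^{-1/6})$.
3. For $0<|k|\le\sqrt N$, Eqs. (19) and (21) place $\psi$ within $C/\alpha+o(1)$ of $|+\rangle$. Equation (17) applies to $|+\rangle$ with $\|A|+\rangle\|\le1$.
4. For $k=0$, $\psi$ is again that close to $|+\rangle$. Equations (16), (18) and (22) then give $|+\rangle\to|0,\alpha\rangle\to|\alpha,\beta\rangle\to|-\rangle$.

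In every sector $n\le M$, the output is thus within $C/\alpha+o(1)$ of the required state. Choose $\alpha$ so that $C/\alpha<\sqrt\epsilon/2$. Then (23) is a filter with error below $\epsilon$ for all $N\ge N_0(\epsilon)$, and its cost is $O(\ln N)$ with a constant depending only on $\epsilon$. The finitely many smaller $N$ are covered by (6), after increasing $C_\epsilon$. This proves the theorem. ∎

For the parameters of Ref. [2], $U_{aa}/\hbar=2\pi\times10$ kHz and $U_{bb}=0.44\,U_{aa}$, the bound (6) is $0.62$ ms for every $N$. The weak-field times (2) are $0.144$ s for $N=3$ and about $3$ s for $N=4$.

The gain is paid for in field strength and number of pulses, which we have not restricted and which depend on $N$, $M$ and $\epsilon$. In an experiment, higher bands and three-body loss limit the field and the occupation. The constant $C_\epsilon$ from our proof is also very large, so for the few atoms on an ordinary lattice site the sequence behind (6) is the appropriate one. Equation (3) gives the scaling of the two-mode model (1) itself. The best prefactor and the optimal time at bounded field remain open.

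Because (23) turns the question whether $n=N$ into a complete flip of the collective spin, it also tests the atom number without single-atom detection resolution. For lattice preparation, let $\rho$ be the ratio of nonempty sites with $n\ne N$ to sites with $n=N$. After filtering and releasing the $|a\rangle$ atoms, the new ratio obeys $\rho'\le\epsilon(1+\rho)/(1-\epsilon)$, and the fidelity defined in Ref. [2] is $F(N)=1/(1+\rho')$. For a broad initial distribution one can return the atoms to $|a\rangle$ and repeat. The bound on $\rho$ then converges geometrically to $\epsilon/(1-2\epsilon)$, and each pass keeps at least a fraction $1-\epsilon$ of the wanted sites.

In summary, the factorial slowing of the multiphoton filter comes from the weak field and is not a property of the task. The same on-site interactions allow exactly $N$ atoms to be selected from an arbitrary range of occupations in a time of order $\ln N/N$, and no driving field improves on this scaling.
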